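# Affinization of Extended Affine Lie Algebras by Arbitrary Automorphisms of Finite Order

Claude

*Autonomous unpublished manuscript*

Let $\mathfrak g$ be a complex Lie algebra with a nondegenerate invariant symmetric form, and let $\sigma$ be an automorphism with $\sigma^m=1$. Put $\zeta=e^{2\pi\sqrt{-1}/m}$ and write $\mathfrak g_{\bar i}$ for the $\zeta^i$-eigenspace of $\sigma$. The loop algebra and the affinization of $(\mathfrak g,\sigma)$ are
$$\mathrm L(\mathfrak g,\sigma)=\bigoplus_{i\in\mathbb Z}\mathfrak g_{\bar i}\otimes t^i,\qquad \operatorname{Aff}(\mathfrak g,\sigma)=\mathrm L(\mathfrak g,\sigma)\oplus\mathbb Cc\oplus\mathbb Cd .$$
In the affinization $c$ is central, $d$ acts as $t\,d/dt$, and
$$[x\otimes t^i,y\otimes t^j]=[x,y]\otimes t^{i+j}+i\delta_{i+j,0}(x,y)c .$$
Its *standard form* is given by $(x\otimes t^i,y\otimes t^j)=\delta_{i+j,0}(x,y)$ and $(c,d)=1$, the other pairings being zero.

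For $\mathfrak g$ finite dimensional and simple, Kac showed that every $\sigma$ yields an affine Kac–Moody algebra [K, Chapter 8]. Allison, Berman and Pianzola [ABP1] asked when the affinization of a tame extended affine Lie algebra (EALA) is again an EALA, and gave sufficient conditions. We give necessary and sufficient conditions, valid for every tame EALA and every automorphism of finite order.

## §1 Introduction: Background on EALA's and a summary of results

As in [ABP1], an *EALA* is a triple $(\mathfrak g,\mathfrak h,(\cdot,\cdot))$ satisfying the following axioms.

- **EA1.** The form is symmetric, invariant and nondegenerate.
- **EA2.** The *Cartan subalgebra* $\mathfrak h\ne0$ is finite dimensional, abelian, ad-diagonalizable and self-centralizing.
- **EA3.** Root vectors for nonisotropic roots are locally ad-nilpotent.
- **EA4.** The set of roots is discrete.
- **EA5a.** The nonisotropic roots do not split into two nonempty orthogonal sets.
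- **EA5b.** Each isotropic root is the difference of a root and a nonisotropic root.

The nonisotropic root spaces are one dimensional. They generate a perfect ideal $\mathfrak g_c$, the *core*, and $\mathfrak g$ is *tame* if $\mathfrak g_c$ contains its own centralizer.

Let $\mathfrak g$ be tame of nullity $\nu$. Put $C=Z(\mathfrak g_c)$ and $\mathcal L=\mathfrak g_c/C$, and let $\rho:\mathfrak g\to\operatorname{Der}\mathcal L$ be the natural action. We use the following known facts. F1–F4 belong to the structure theory of Neher and others ([N1], [N2], [ABFP]; see the review in [CNP2, §2]).

**F1.** $\mathcal L$ is a centreless Lie torus of nullity $\nu$. Any such algebra is graded by a lattice $\Lambda\cong\mathbb Z^\nu$, generated by the support. It has an ad-diagonalizable subalgebra $\mathfrak t\subset\mathcal L^0$, self-centralizing in $\mathcal L^0$, whose weights form an irreducible finite root system $\Delta\ni0$ in $\mathfrak t^*$. The spaces $\mathcal L_\alpha$ with $\alpha\neq0$ generate $\mathcal L$, and $\mathcal L^0_\alpha\ne0$ for indivisible $\alpha$. Each coroot $\alpha^\vee$ equals $[e,f]$ for some $e\in\mathcal L_\alpha$, $f\in\mathcal L_{-\alpha}$. A graded invariant form on $\mathcal L$ is unique up to a scalar.

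**F2.** The centroid of a centreless Lie torus is the group algebra $\mathcal O=\bigoplus_{\mu\in\Gamma}\mathbb Cu^\mu$ of a subgroup $\Gamma\subset\Lambda$, where $u^\mu$ has degree $\mu$. For $\theta\in\mathcal D=\operatorname{Hom}(\Lambda,\mathbb C)$, let $\partial_\theta$ act by $\theta(\lambda)$ in degree $\lambda$. Then $\operatorname{Der}\mathcal L=\operatorname{ad}\mathcal L\rtimes(\mathcal O\otimes\mathcal D)$.

**F3.** The algebra $\mathfrak g$ and its form are $\Lambda$-graded, and $C=\mathfrak g_c^\perp=\ker\rho$. The core has a graded complement $D=\bigoplus_{\mu\in\Gamma}D^\mu$, and $C^\mu$ is dual to $D^{-\mu}$. Each element of $D^\mu$ acts on $\mathcal L$ as some $u^\mu\partial_\theta$ with $\theta(\mu)=0$. In particular $D^0\subset\mathcal D$, and $\theta\in D^0$ acts on $\mathfrak g^\lambda$ by $\theta(\lambda)$. We have $\mathfrak h=\mathfrak t\oplus C^0\oplus D^0$ and $Z(\mathfrak g)=C^0$. Finally, $\Lambda$ embeds in $(D^0)^*$ as the discrete group generated by the isotropic roots.

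**F4.** If $\Lambda/\Gamma$ is finite (the *fgc case*), then $\mathcal L$ is an étale form of $\mathfrak s\otimes\mathcal O$ for a finite dimensional simple Lie algebra $\mathfrak s$. Otherwise $\mathcal L=\mathfrak{sl}_\ell(Q)$ as a graded algebra, where $\ell\ge2$ and $Q$ is a quantum torus with a parameter that is not a root of unity. Here $M_\ell(Q)=Z(Q)\oplus\mathfrak{sl}_\ell(Q)$.

**F5** ([CNP1]; [CNP2, Main Theorem]). Suppose $\mathcal L=\mathfrak{sl}_\ell(Q)$ is not fgc and $\mathfrak t'$ comes from a second tame EALA structure on $\mathfrak g$. Then $\mathfrak t'=g\mathfrak tg^{-1}$ for some $g\in GL_\ell(Q)$.

**F6.** A form of $\mathfrak s$ over a complex Laurent polynomial ring that is isotropic over the fraction field is a multiloop algebra over that ring (Stavrova [Sv, Theorem 1.2], applied to the adjoint group). An $n$-fold multiloop algebra of $\mathfrak s$ with nonzero component of degree $0$ admits the structure of a centreless Lie torus of nullity $n$ (Naoi [Na, Theorem 5.1.4]).

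The main theorem of [ABP1], Theorem 3.63, makes four assumptions: (A1) $\sigma^m=1$; (A2) $\sigma\mathfrak h=\mathfrak h$; (A3) $\sigma$ preserves the form; (A4) $\mathfrak h^\sigma$ is self-centralizing in $\mathfrak g^\sigma$. It concludes that $\operatorname{Aff}(\mathfrak g,\sigma)$ is a tame EALA provided that $\pi(\alpha)=\frac1m\sum_{i=0}^{m-1}\sigma^i\alpha$ is nonisotropic for some root $\alpha$. Azam, Hosseini and Yousofzadeh [AHY] extended this to a wider class of algebras under similar hypotheses on $\sigma$. For $\nu=1$, the loop algebras of arbitrary finite order automorphisms were analysed in [ABP2].

Our main result, Theorem 4.7, says that $\operatorname{Aff}(\mathfrak g,\sigma)$ admits an EALA structure if and only if the following two conditions hold.

- **B1.** $\sigma$ is the identity on the centre of $\mathfrak g$.
- **B2.** $\sigma$ has an ad-nilpotent eigenvector in $\mathcal L$.

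The affinization is then tame of nullity exactly $\nu+1$. None of A2, A3, A4 is assumed.

Section 2 proves necessity. Section 3 supplies the module theory needed for sufficiency. In particular, we show that a quantum torus that is not finite over its centre has stable rank at most $2$, so its finitely generated projective modules of rank at least $2$ are free. Artamonov proved such freeness theorems for parameters in general position [Ar1] and for roots of unity [Ar2]; we need arbitrary parameters. Section 4 constructs a Cartan subalgebra of the affinization. Section 5 exhibits an automorphism satisfying B1 and B2 that stabilizes no Cartan subalgebra of $\mathfrak g$.

## §2 The automorphism $\sigma$ and the Lie algebra $\operatorname{Aff}(\mathfrak g,\sigma)$

In this section $\mathfrak g$ is a tame EALA and $\sigma^m=1$.

**Lemma 2.1.** *An ideal $J$ of an EALA, tame or not, either contains the core or centralizes it.*

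*Proof.* $J$ is the sum of its intersections with the root spaces. If it contains a nonisotropic root space $\mathfrak g_\alpha$, then it contains $[\mathfrak g_\alpha,\mathfrak g_{-\alpha}]$, and hence every $\mathfrak g_\beta$ with $(\alpha,\beta)\ne0$. By EA5a it contains the core. Otherwise $J$ involves only isotropic roots. These are orthogonal to all roots, so for nonisotropic $\alpha$ the space $[J,\mathfrak g_\alpha]\subset J$ involves only nonisotropic roots and must vanish. ∎

Thus $\mathfrak g_c$ is the smallest nonabelian ideal of $\mathfrak g$, and it is the core for every EALA structure on $\mathfrak g$. In particular $\sigma$ acts on $\mathcal L$.

**Lemma 2.2.**

(i) *$(\sigma x,\sigma y)=(x,y)$ for $x\in\mathfrak g_c$ and $y\in\mathfrak g$.*

(ii) *There is $\sigma_\Lambda\in GL(\Lambda_{\mathbb Q})$ such that $\sigma^{-1}\partial_\theta\sigma\equiv\partial_{\theta\circ\sigma_\Lambda}$ modulo $\operatorname{ad}\mathcal L$ for all $\theta$.*

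(iii) *In the non-fgc case, if $\sigma_\Lambda=1$, then $\sigma x=g\chi(x)g^{-1}$ on $\mathcal L$. Here $g\in GL_\ell(Q)$, and $\chi$ is an automorphism of $Q$ that rescales each monomial.*

*Proof.* Write $\epsilon$ for the constant term. For (i) it suffices to show that $\sigma$ preserves the form on $\mathcal L$, since $\mathfrak g_c$ is perfect and $([x,x'],y)=(x,[x',y])$.

In the fgc case, $\sigma$ acts on $\mathcal O$, and hence on $\Gamma=\mathcal O^\times/\mathbb C^\times$. This defines $\sigma_\Lambda$. The two derivations in (ii) differ by an $\mathcal O$-linear derivation, which is inner. By F1 the form is a multiple of $\epsilon\operatorname{tr}_{\mathcal O}(\operatorname{ad}x\operatorname{ad}y)$, which $\sigma$ preserves.

In the non-fgc case we claim that $\sigma$ has one of the forms
$$x\mapsto g\chi(x)g^{-1},\qquad x\mapsto-g\chi(x)^Tg^{-1},$$
with $\chi$ an automorphism or an antiautomorphism of $Q$, respectively. By F5 we may assume that $\sigma$ stabilizes $\mathfrak t$. Compose it with conjugation by a permutation matrix and, if necessary, with the isomorphism $x\mapsto-x^T$ onto $\mathfrak{sl}_\ell(Q^{op})$, so that it fixes $\mathfrak t$ pointwise. A further conjugation by a diagonal matrix makes it fix the matrix units $e_{ij}$, $i\ne j$. It is then given by $ae_{ij}\mapsto\chi(a)e_{ij}$, where $\chi$ is multiplicative if $\ell\ge3$ and is a Jordan isomorphism if $\ell=2$. A Jordan isomorphism of domains is an isomorphism or an anti-isomorphism [JR], and the claim follows.

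The map $\chi$ permutes the units of $Q$, which are the monomials, and this defines $\sigma_\Lambda$. Conjugation by $g$ changes $\partial_\theta$ by an inner derivation, which gives (ii). The form is a multiple of $\epsilon\operatorname{tr}(xy)$, which gives (i). Finally, an antiautomorphism that rescales each monomial forces every parameter of $Q$ to be $\pm1$. This gives (iii). ∎

**Lemma 2.3.** *If B1 holds, then $\sigma_\Lambda=1$, $\sigma$ rescales each $u^\mu$, and $\sigma$ preserves the form on $\mathfrak g$.*

*Proof.* Embed $\mathfrak g/\mathfrak g_c\cong D$ in $\operatorname{Der}\mathcal L/\operatorname{ad}\mathcal L$. By Lemma 2.2, $\sigma$ stabilizes $D^0=D\cap\mathcal D$ and acts on it dually to its action on $C^0$, hence trivially. As $D^0$ separates the points of $\Lambda_{\mathbb Q}$, we get $\sigma_\Lambda=1$.

It follows that $\sigma$ commutes with the action of $\mathcal D$ on $\mathcal O$. So it acts on $u^\mu$, and on $D^\mu\subset\mathfrak g/\mathfrak g_c$, by $\chi(\mu)$ for a character $\chi$ of $\Gamma$.

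By Lemma 2.2(i), $\beta(x,y)=(\sigma x,\sigma y)-(x,y)$ is an invariant form on $\mathfrak g/\mathfrak g_c$. Invariance under $D^0$ shows that it pairs $D^\mu$ only with $D^{-\mu}$, so $\sigma$ preserves $\beta$. Hence $(\sigma^kx,\sigma^ky)=(x,y)+k\beta(x,y)$, and $k=m$ gives $\beta=0$. ∎

Put $S=\mathbb C[t^{\pm1}]$ and $\hat{\mathfrak g}=\operatorname{Aff}(\mathfrak g,1)=(\mathfrak g\otimes S)\oplus\mathbb Cc\oplus\mathbb Cd$. This algebra is graded by $\hat\Lambda=\Lambda\oplus\mathbb Z$. It inherits the structure in F3, with
$$\hat{\mathfrak g}_c=(\mathfrak g_c\otimes S)\oplus\mathbb Cc,\quad \hat C=(C\otimes S)\oplus\mathbb Cc,\quad \hat D=(D\otimes S)\oplus\mathbb Cd,\quad \hat{\mathcal L}=\mathcal L\otimes S .$$
We again write $\rho$ for its action on $\hat{\mathcal L}$. Set
$$\tilde{\mathfrak g}=\operatorname{Aff}(\mathfrak g,\sigma)\subset\hat{\mathfrak g},\quad K=\tilde{\mathfrak g}\cap\hat{\mathfrak g}_c,\quad \tilde C=\tilde{\mathfrak g}\cap\hat C,\quad \tilde{\mathcal L}=K/\tilde C=\mathrm L(\mathcal L,\sigma).$$
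Extend $\sigma$ to $\hat{\mathcal L}$ by $t\mapsto\zeta^{-1}t$. Its eigenspace decomposition is
$$\hat{\mathcal L}=\bigoplus_{i=0}^{m-1}t^i\tilde{\mathcal L}.\tag{2.4}$$
Taking leading terms in $t$ shows that B2 holds exactly when $\tilde{\mathcal L}$ has a nonzero ad-nilpotent element.

**Lemma 2.5.** *$K$ is a perfect ideal of $\tilde{\mathfrak g}$ with centralizer $\tilde C$.*

*Proof.* $K/\mathbb Cc$ is perfect because $\mathfrak g_c$ is. By Lemma 2.2(i) there are $x\in(\mathfrak g_c)_{\bar i}$ and $y\in(\mathfrak g_c)_{-\bar i}$ with $(x,y)\ne0$. As in [ABP1, Lemma 3.57],
$$[x\otimes t^{i+m},y\otimes t^{-i-m}]-[x\otimes t^i,y\otimes t^{-i}]=m(x,y)c,$$
so $K$ is perfect.

If $X$ centralizes $K$, then $\rho(X)$ vanishes on $\tilde{\mathcal L}$, and in particular commutes there with $t^m$. So $X$ has no $d$-component and $\rho(X)$ is $S$-linear. By (2.4), $\rho(X)=0$, so $X\in\tilde C$. The converse is clear. ∎

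**Proposition 2.6.** *If $\tilde{\mathfrak g}$ is an EALA for some Cartan subalgebra $\tilde{\mathfrak h}$ and some form, then it is tame with core $K$, and B1 and B2 hold.*

*Proof.* Let $I$ be the core. It is perfect and stable under $\operatorname{ad}d$, so modulo $c$ it equals $\bigoplus_j I_j\otimes t^j$ with $I_j\subset\mathfrak g_{\bar j}$. Setting $t=1$ shows that $\sum_j I_j$ is a nonzero perfect ideal of $\mathfrak g$, so it contains $\mathfrak g_c$. Hence, modulo $c$,
$$(\mathfrak g_c)_{\bar k}\otimes t^k\subset\sum_j[I_j\otimes t^j,\ \mathfrak g_{\bar k-\bar j}\otimes t^{k-j}]\subset I .$$
Thus $K=[K,K]\subset I$, and Lemma 2.1 gives $K=I$. By Lemma 2.5, $\tilde{\mathfrak g}$ is tame. So $\tilde{\mathcal L}$ is a Lie torus, and B2 follows.

Suppose that $0\ne y\in Z(\mathfrak g)\cap\mathfrak g_{\bar j}$. Let $\delta\in\tilde{\mathfrak h}^*$ be the coefficient of $d$. Then $y\otimes t^j$ has weight $j\delta$ in $\tilde C/\mathbb Cc$. By F2 and F3 for $\tilde{\mathfrak g}$, the centroid of $\tilde{\mathcal L}$ contains a unit $u$ of weight $j\delta$. It also contains $t^m$, of weight $m\delta$. Its weight spaces are one dimensional, so $\delta\neq0$, and after scaling $u^m=t^{mj}$.

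On $\tilde{\mathcal L}/(t^m-1)\tilde{\mathcal L}\cong\mathcal L$, the unit $u$ therefore induces an $m$-th root of $1$ in the domain $\mathcal O$, that is, a scalar. But this quotient is graded by $\tilde{\mathfrak h}^*/\mathbb Zm\delta$, and $u$ has degree $j\delta$. Hence $m$ divides $j$, which is B1. ∎

## §3 Modules over quantum tori

A *quantum torus* is a twisted group algebra $Q=\bigoplus_{\lambda\in\Lambda}\mathbb Cx^\lambda$ of a lattice. We write $x^\lambda x^\mu=\kappa(\lambda,\mu)x^\mu x^\lambda$. It is a noetherian domain, and subgroups of $\Lambda$ give *subtori*. Call $Q$ *irrational* if some value of $\kappa$ is not a root of unity, and *neat* if the values of $\kappa$ generate a torsion-free group. An element or subset is *full* if it generates $Q$ as a two-sided ideal. Modules are right modules unless stated otherwise; the results have left-hand versions with the same proofs.

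**Remark 3.1.** Ideals are sums of eigenspaces for conjugation by monomials. If $Q$ is irrational, choose a monomial $y$ with no nontrivial central power. Given $v_1,\dots,v_k\in Q$ and large $n$, the elements $v_jy^{jn}$ involve disjoint sets of eigencharacters. So the ideal generated by their sum contains every $v_j$. This remains true if some of the factors $y$ are placed on the left.

A neat torus is commutative or irrational. Hence each of its full one-sided ideals contains a full element.

**Lemma 3.2.** *Let $A\subset Q$ be a neat subtorus and let $w$ be full in $A$. Then $AvwA=AvA$ for every $v\in Q$.*

*Proof.* Otherwise there is a simple quotient bimodule $Y$ of $AvA$ in which $\bar v\neq0$ and $\bar vw=0$. Decompose $\bar v=\sum\bar v_\chi$ and $w=\sum w_\omega$ under conjugation by $A^\times$. The characters $\omega$ occurring in $A$ form a torsion-free group $\Omega$, which we order.

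Each $w_\omega$ is a central element of $A$ times a unit. So right multiplication by $w_\omega$ on $Y$ is zero or injective. Since $w$ is full, it is injective for some $\omega$; take the largest such $\omega$. Take $\chi$ largest in its $\Omega$-coset subject to $\bar v_\chi\ne0$. The $\chi\omega$-component of $\bar vw$ is then $\bar v_\chi w_\omega\ne0$, a contradiction. ∎

Let $B$ be neat. Then $B=B'\otimes Z(B)$ for a subtorus $B'$, and every ideal is generated by central elements. Let $X_B$ be the variety of maximal ideals of $Z(B)$. For $\mathfrak m\in X_B$, let $\mathbb D_{\mathfrak m}$ be the division ring of fractions of $B/\mathfrak mB\cong B'$, and put $M(\mathfrak m)=M\otimes_B\mathbb D_{\mathfrak m}$.

Call a module *$B$-small* if each of its elements is killed by a full element of $B$. Products of full elements are full by Lemma 3.2, so smallness passes to submodules, quotients, extensions and sums. If $B\subset Q$ and a $B$-small module $M$ lies in a $Q$-module, then $MQ=\sum_\lambda Mx^\lambda$ is $B$-small.

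**Lemma 3.3.** *A finitely generated $B$-module $M$ with $M(\mathfrak m)=0$ for all $\mathfrak m$ is $B$-small. In particular, if $q$ is full in $B\subset Q$, then $B/qB$ and $Q/qQ$ are $B$-small.*

*Proof.* Fix $x\in M$ and $\mathfrak m$. The Artin–Rees lemma for central ideals gives $xB\cap M\mathfrak m^k\subset xB\mathfrak m$ for some $k$. Each $M\mathfrak m^j/M\mathfrak m^{j+1}$ is torsion over the domain $B/\mathfrak mB$, so $xb\in M\mathfrak m^k$ for some $b\notin\mathfrak mB$. Then $x(b-b')=0$ for some $b'\in\mathfrak mB$. Thus the annihilator of $x$ lies in no $\mathfrak mB$. It is therefore full, and Remark 3.1 applies. ∎

The next two lemmas let us satisfy conditions at all $\mathfrak m$ simultaneously.

**Lemma 3.4.** *On a finite dimensional space of matrices over the division ring of fractions of a quantum torus, rank is Zariski lower semicontinuous.*

*Proof.* After clearing a common left denominator, all entries are supported in a box $[-p,p]^n$. It suffices to show that dependence of $r$ given columns is a closed condition. Choose $N$ with $r(2N+1)^n>(r-1)(2N+2p+1)^n$.

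If the columns are dependent, their relations are defined by at most $r-1$ rows. Counting dimensions then gives a nonzero relation with coefficients supported in $[-N,N]^n$. So dependence is equivalent to the non-injectivity of a finite complex matrix that depends linearly on the given one. ∎

**Lemma 3.5.** *Let $X$ be a variety, $U$ a vector space and $N>\dim X$. Suppose that certain pairs $(x,u)$ are called good. Assume that the good pairs are stable under scaling $u$ by $\mathbb C^\times$, and form an open subset of $X\times V$ for every finite dimensional $V\subset U$. Assume also that for each $x$ some linear map $f_x:\mathbb C^N\to U$ sends all nonzero vectors to vectors good at $x$. Then some $u$ is good at every $x$.*

*Proof.* Since $\mathbb P^{N-1}$ is complete, $f_x$ serves on a neighbourhood of $x$. So finitely many maps suffice; let $V$ be the sum of their images. The vectors of $V$ that are bad at $x$ form a closed cone. If this cone is nonempty, it contains $0$, so the map serving at $x$ is injective and its image meets the cone only in $0$. The cone thus has codimension at least $N$. Hence the set of bad pairs has dimension less than $\dim V$, and it cannot project onto $V$. ∎

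**Lemma 3.6.** *Let $B\subset A\subset Q$ be subtori with $A$ neat, and let $v\in Q$. Let $M$ be an $A$-small $A$-submodule of a $Q$-module, finitely generated over $B$. Then $MvA/uvA$ is $B$-small for some $u\in M$.*

*Proof.* The module $W=MvA$ lies in a finite sum of modules $Mx^\lambda$. So it is $A$-small and finitely generated over $B$. Call $u$ good at $\mathfrak m\in X_B$ if the image of $uvA$ spans $W(\mathfrak m)$. In terms of a presentation of $W$, this says that one of a family of finite matrices has full rank, so it is an open condition by Lemma 3.4.

Fix $\mathfrak m$, and choose $u$ for which the span $W_u\subset W(\mathfrak m)$ of $uvA$ has maximal dimension. Let $uva_1,\dots,uva_k$ give a basis of $W_u$. Choose $w$ full in $A$ with $uvw=0$.

Suppose that $u'vwa$ maps outside $W_u$ for some $u'\in M$ and $a\in A$. The vectors
$$(u+\varepsilon u')va_1,\ \dots,\ (u+\varepsilon u')va_k,\quad u'vwa$$
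are independent in $W(\mathfrak m)$ for $\varepsilon=0$, and hence, by Lemma 3.4, for some $\varepsilon\ne0$. For that $\varepsilon$ they all lie in $W_{u+\varepsilon u'}$, because $(u+\varepsilon u')vwa=\varepsilon u'vwa$. This contradicts maximality. So $MvwA$ maps into $W_u$. By Lemma 3.2, $MvwA=W$, and $u$ is good at $\mathfrak m$.

Apply this to $M^N$ to obtain a good tuple $(u_1,\dots,u_N)$. Every nontrivial linear combination of the $u_i$ is then good at $\mathfrak m$. Lemmas 3.5 and 3.3 finish the proof. ∎

The elimination in the next proof follows the pattern of Stafford's argument for Weyl algebras [Sf]. Full elements take the place of nonzero elements, since $Q$ need not be simple.

**Theorem 3.7.** *An irrational quantum torus $Q$ has stable rank at most $2$. That is, if $\phi:Q^2\to Q$ is linear and $\phi(Q^2)+bQ=Q$, then $\phi+b\psi$ is surjective for some linear $\psi:Q^2\to Q$.*

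*Proof.* We regard $\phi$ and $\psi$ as rows. Replacing $\phi$ by $\phi+b\psi$ preserves the hypothesis, and we do so repeatedly.

*Step 1.* Let $e$ be the order of the torsion subgroup of the group generated by the values of $\kappa$. The subtorus $A$ on $e\Lambda$ is neat and noncommutative, and $Z(A)$ is central in $Q$. We arrange that $\operatorname{coker}\phi$ is $A$-small.

For $\mathfrak m\in X_A$, the ring $Q(\mathfrak m)$ is a crossed product of $\mathbb D_{\mathfrak m}$ with a finite group, so it is semisimple. Hence the kernel of $\phi_{\mathfrak m}:Q(\mathfrak m)^2\to Q(\mathfrak m)$ has a free summand of rank one. Call $\psi$ good at $\mathfrak m$ if it maps this kernel onto $Q(\mathfrak m)$.

Clearing denominators gives a good $\psi$ with entries in $Q$. Then $a\psi$ is good for every nonzero $a$ in the infinite dimensional space $A'$. Goodness means that
$$\operatorname{rk}\begin{pmatrix}\phi_{\mathfrak m}\\ \psi_{\mathfrak m}\end{pmatrix}\ge\operatorname{rk}\phi_{\mathfrak m}+\dim Q(\mathfrak m)$$
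over $\mathbb D_{\mathfrak m}$. By Lemma 3.4 this is an open condition over each of the finitely many locally closed strata on which $\operatorname{rk}\phi_{\mathfrak m}$ is constant. Lemma 3.5, applied to the disjoint union of the strata, gives a $\psi$ that is good everywhere.

The image of $(\phi+b\psi)_{\mathfrak m}$ contains $bQ(\mathfrak m)$, and so it is all of $Q(\mathfrak m)$. Lemma 3.3 completes this step.

*Step 2.* Suppose that $\operatorname{coker}\phi$ is $A$-small for some neat noncommutative subtorus $A$, with lattice $\Lambda_A$ of rank $n\geq2$. Then $q=\phi(h)$ is a full element of $A$ for some $h\in Q^2$.

Choose a surjection $f:\Lambda_A\to\mathbb Z$ that is injective on the support of $q$, and let $B$ be the subtorus on $\ker f$. As a skew Laurent polynomial over $B$, the element $q$ has invertible extreme coefficients. So $A/qA$ is finitely generated over $B$.

If $n\ge3$, we also require $B$ to be noncommutative. To see that this is possible, compose $\kappa$ with a homomorphism to $\mathbb Z$ to get a nonzero alternating form $\beta$ on $\Lambda_A$. It vanishes on $\ker f$ only if $f\wedge\beta=0$, which is a proper linear condition on $f$.

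We shall make $\operatorname{coker}\phi$ $B$-small while keeping the relation $\phi(h)=q$. The left module $(Q/Qq)^2$ is $A$-small, so $wh=pq$ for some full $w\in A$ and some column $p\in Q^2$. The matrix $\Theta=wI_2-p\phi$ satisfies $\Theta h=0$.

The entries of $\Theta$ form a full subset of $Q$. Indeed, suppose they lie in a proper ideal $J$. Right multiplication by $w$ on $Q/J$ is injective by Lemma 3.2. The congruence $wI_2\equiv p\phi$ then embeds $(Q/J)^2$ in $Q/J$ as a left module, which is impossible for a nonzero noetherian ring.

By Remark 3.1, for large $s$ the row $\psi_0=(1,y^s)\Theta$ and the column $k_0=(1,y^{2s})^T$ have $\psi_0(k_0)$ full in $Q$. Choose a full $w'\in A$ with $\phi(k_0)w'\in qQ$, and put $k=k_0w'$ and $v=\psi_0(k)$. Using Lemma 3.2 once more, we have
$$\psi_0(h)=0,\qquad \phi(k)\in qQ,\qquad QvQ=Q .$$

Write $1=\sum_j g_jvg_j'$ and let $M=\sum_j\bar bg_jA\subset Q/qQ$. This module is $A$-small and finitely generated over $B$, and $\bar b\in MvQ$. Let $u=\bar bg$, with $g\in Q$, be given by Lemma 3.6. Put $\phi'=\phi+bg\psi_0$.

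The image of $\phi'$ contains $\phi'(h)=q$ and $\phi'(k)=\phi(k)+bgv$, and hence contains $bgv$. So the image of $MvA$ in $\operatorname{coker}\phi'$ is a quotient of $MvA/uvA$, and is $B$-small. The $Q$-submodule it generates contains the class of $b$, so it is the whole cokernel. Thus $\operatorname{coker}\phi'$ is $B$-small.

Repeat Step 2 until $B$ has rank one. Then $B$ is commutative, its full elements are units, and the cokernel is zero. ∎

**Corollary 3.8.** *Over an irrational quantum torus, every finitely generated projective module of rank at least $2$ is free.*

*Proof.* Finitely generated projective modules over an iterated skew Laurent extension of a field are stably free [MR, Chapter 12]. A stably free module whose rank is at least the stable rank is free [MR, Chapter 11]. ∎

We need one more fact, which holds for every quantum torus $Q$, including the commutative ones. For a free module $V$ of finite rank, let $\tau=\epsilon\circ\operatorname{tr}$ on $\operatorname{End}_QV$. This is a trace and does not depend on the basis.

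**Lemma 3.9.** *Suppose that $V$ is a graded $Q$-module in two ways, with degrees in $\Lambda_{\mathbb Q}$. For $\theta\in\operatorname{Hom}(\Lambda,\mathbb C)$, let $b_\theta\in\operatorname{End}_QV$ be the difference of the two degree operators. Then $\tau([b_\theta,b_\eta]b_\xi)=0$ for all $\theta,\eta,\xi$.*

*Proof.* The torus $Q$ can be defined by a bimultiplicative cocycle, and this extends to any larger lattice. After extending scalars, we may therefore assume that each grading has a basis of degree $0$. Then $b_\theta=g^{-1}\partial_\theta g$ for an invertible matrix $g$.

Order $\Lambda$, and embed $Q$ in the Malcev–Neumann division ring $\mathcal M$ of series with well-ordered support. The trace $\epsilon$ and the derivations $\partial_\theta$ extend to $\mathcal M$, and $\epsilon\partial_\theta=0$. Let $\partial$ be the resulting differential on matrix-valued alternating forms in $\theta$. We must show that the 3-form $W(g)=\tau((g^{-1}\partial g)^3)$ vanishes.

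For invertible $g,h$ put $\alpha=g^{-1}\partial g$ and $\beta=(\partial h)h^{-1}$. Then $\partial\alpha=-\alpha^2$ and $\partial\beta=\beta^2$. The familiar Polyakov–Wiegmann calculation gives
$$W(gh)=\tau((\alpha+\beta)^3)=W(g)+W(h)-3\tau(\partial(\alpha\beta))=W(g)+W(h).$$
Over $\mathcal M$ it thus suffices to treat elementary and diagonal matrices. For an elementary matrix, $\alpha^2=0$. For $g\in\mathcal M^\times$ with lowest degree $\lambda$, the series $g^{-1}\partial_\theta g$ is $\theta(\lambda)$ plus terms of positive degree. Commutators of such series have only positive degrees, so again $W(g)=0$. ∎

## §4 New EALA's from arbitrary automorphisms

**Basic Assumption 4.1.** Until Theorem 4.7, $\mathfrak g$ is a tame EALA of nullity $\nu$, and $\sigma$ is an automorphism of period $m$ satisfying B1 and B2.

By Lemma 2.3, $\sigma$ preserves the form. So it extends to an automorphism of $\hat{\mathfrak g}$ with fixed algebra $\tilde{\mathfrak g}$, and the standard form on $\tilde{\mathfrak g}$ satisfies EA1 [ABP1, Lemma 2.5]. However, $\tilde{\mathcal L}$ need not be graded by $\hat\Lambda$. We begin by replacing that grading. Below, $\theta,\eta,\xi$ range over $\operatorname{Hom}(\hat\Lambda,\mathbb C)$.

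**Proposition 4.2.** *The algebra $\hat{\mathcal L}$ has a second grading, by a lattice $\Lambda^+$ with $\hat\Lambda\subset\Lambda^+\subset\hat\Lambda_{\mathbb Q}$, such that:*

(i) *$\tilde{\mathcal L}$ is a graded subalgebra, and with this grading it is a centreless Lie torus of nullity $\nu+1$;*

(ii) *the new degree derivations are $\tilde\partial_\theta=\partial_\theta+\operatorname{ad}a_\theta$ with $a_\theta\in\hat{\mathcal L}$;*

(iii) *$([a_\theta,a_\eta],a_\xi)=0$.*

*Proof. The fgc case.* By Lemma 2.3, $\sigma$ rescales the monomials of $\hat{\mathcal O}=\mathcal O\otimes S$. Its fixed ring $\tilde{\mathcal O}$ is therefore a Laurent polynomial ring in $\nu+1$ variables, and $\hat{\mathcal O}=\bigoplus_{i=0}^{m-1}t^i\tilde{\mathcal O}$ is finite étale over it. By (2.4), $\hat{\mathcal L}=\tilde{\mathcal L}\otimes_{\tilde{\mathcal O}}\hat{\mathcal O}$. So $\tilde{\mathcal L}$ is a form of $\mathfrak s\otimes\tilde{\mathcal O}$, with centroid $\tilde{\mathcal O}$.

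By B2 and the Jacobson–Morozov theorem, $\tilde{\mathcal L}$ is isotropic over the fraction field. By F6 it is a multiloop algebra. The leading term of a nonzero ad-nilpotent element gives a nilpotent $e\in\mathfrak s$ that is a common eigenvector of the defining automorphisms. Choose $h\in\mathfrak s$ with $[h,e]=2e$. Its component of degree $0$ satisfies the same equation, and so is nonzero. By F6, $\tilde{\mathcal L}$ is a Lie torus of nullity $\nu+1$.

The units of $\tilde{\mathcal O}$ are homogeneous for the Lie torus grading, and their degrees have finite index in its lattice. Matching these with their old degrees embeds that lattice in $\hat\Lambda_{\mathbb Q}$. Give $\tilde{\mathcal L}\otimes_{\tilde{\mathcal O}}\hat{\mathcal O}$ the tensor product grading. This proves (i).

The derivation $\tilde\partial_\theta-\partial_\theta$ is $\hat{\mathcal O}$-linear, hence inner, which is (ii). The form on $\hat{\mathcal L}$ is a multiple of $\tau(\operatorname{ad}x\operatorname{ad}y)$. So Lemma 3.9 for the $\hat{\mathcal O}$-module $\hat{\mathcal L}$ gives (iii).

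*The non-fgc case.* Put $\hat Q=Q\otimes S$, $V=\hat Q^\ell$ and $\hat{\mathcal A}=\operatorname{End}_{\hat Q}V$. Take $g$ and $\chi$ from Lemma 2.2(iii), and extend $\chi$ by $t\mapsto\zeta^{-1}t$. On $\hat{\mathcal L}$, the automorphism $\sigma$ is conjugation by the semilinear map $s:v\mapsto g\chi(v)$. Since $\hat{\mathcal L}$ generates $\hat{\mathcal A}$, the map $s^m$ commutes with $\hat{\mathcal A}$. It is therefore right multiplication by a unit of $\hat Q$.

Let $\mathcal T$ be the algebra of operators generated by $\hat Q$ and $s$, written on the right of $V$. Then $\mathcal T=\bigoplus_{i=0}^{m-1}\hat Qs^i$; the sum is direct because conjugation by $t$ has distinct eigenvalues on the summands. By averaging, $V$ is projective over $\mathcal T$. The fixed algebra of $\sigma$ in $\hat{\mathcal A}$ is $\tilde{\mathcal A}=\operatorname{End}_{\mathcal T}V$, and $\tilde{\mathcal L}=[\tilde{\mathcal A},\tilde{\mathcal A}]$.

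Now $\mathcal T$ is a twisted group algebra of an abelian group $G\supset\hat\Lambda$, with $G/\hat\Lambda$ cyclic of order $m$. The torsion subgroup $F$ of $G$ embeds in $G/\hat\Lambda$. So $F$ is cyclic, say of order $k$, and is generated by the class of a monomial $f$ with $f^k=1$. Conjugation by $t$ multiplies $f$ by a primitive $k$-th root of unity.

Put $e=\frac1k\sum_{i=0}^{k-1}f^i$. The conjugates of this idempotent by $1,t,\dots,t^{k-1}$ sum to $1$, so $\mathcal Te\mathcal T=\mathcal T$. A monomial $y$ either commutes with $f$ or satisfies $eye=0$. Hence $\tilde Q=e\mathcal Te$ is an irrational quantum torus on a subgroup of finite index in $\Lambda^+=G/F$. By Morita theory, $Ve$ is a finitely generated projective $\tilde Q$-module with endomorphism ring $\tilde{\mathcal A}$.

Let $r$ be its rank. If $r=1$, then $\tilde{\mathcal A}$ is a domain. By B2 it has a nonzero nilpotent derivation $\partial=\operatorname{ad}x$. Choose $n\ge1$ and $a$ with $\partial^{n+1}=0$ and $\partial^na\ne0$. Then $0=\partial^{2n}(a^2)=\binom{2n}{n}(\partial^na)^2$, a contradiction.

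Thus $r\ge2$, and $Ve$ is free by Corollary 3.8. Hence $V\cong(e\mathcal T)^r$, which makes $V$ a $\Lambda^+$-graded module over $\mathcal T$ and over $\hat Q$. The induced grading of $\hat{\mathcal A}$ restricts to the standard grading of $\tilde{\mathcal A}=M_r(\tilde Q)$. So $\tilde{\mathcal L}=\mathfrak{sl}_r(\tilde Q)$ is a Lie torus, which proves (i).

In the notation of Lemma 3.9, $\tilde\partial_\theta=\partial_\theta+\operatorname{ad}b_\theta$. Let $a_\theta$ be the component of $b_\theta$ in $\hat{\mathcal L}$ under $\hat{\mathcal A}=Z(\hat Q)\oplus\hat{\mathcal L}$. This gives (ii). Central components do not contribute to $\tau([b_\theta,b_\eta]b_\xi)$, so Lemma 3.9 gives (iii). ∎

Let $\tilde{\mathfrak t}$ and $\tilde\Delta$ be as in F1 for the Lie torus $\tilde{\mathcal L}$. We now lift its structure to $\tilde{\mathfrak g}$. Related lifting problems are solved in [CNPY] and [CNP2], but there the algebra is already known to be an EALA.

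**Lemma 4.3.** *For $h\in\tilde{\mathfrak t}$ we have $(\partial_\xi(h+a_\theta),a_\eta)=0$.*

*Proof.* Consider three commuting derivations $\partial_i+\operatorname{ad}a_i$ of $\hat{\mathcal L}$, where the $\partial_i$ are old degree derivations. Put $P_i=(\partial_ia_{i+1},a_{i+2})$, with indices modulo $3$, and $T=([a_1,a_2],a_3)$.

Commutativity gives $\partial_1a_2-\partial_2a_1+[a_1,a_2]=0$. Pairing with $a_3$, and using that $\partial_2$ is skew, gives $P_1+P_2=-T$. By cyclic symmetry, $P_1=P_2=P_3=-T/2$.

For the triple $(\tilde\partial_\xi,\tilde\partial_\theta,\tilde\partial_\eta)$ we have $T=0$ by Proposition 4.2. For the triple $(\tilde\partial_\xi,\operatorname{ad}h,\tilde\partial_\eta)$ we have $P_2=0$. In both cases $P_1=0$. ∎

Consider the abelian algebra of diagonalizable derivations of $\hat{\mathcal L}$
$$\mathfrak a=\{\operatorname{ad}h+\tilde\partial_\theta: h\in\tilde{\mathfrak t},\ \theta\in\hat D^0\},\qquad \hat D^0=D^0\oplus\mathbb Cd .$$
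Call $\operatorname{ad}h+\tilde\partial_\theta$ *generic* if $\alpha(h)+\theta(\lambda)\ne0$ for all nonzero $(\alpha,\lambda)\in\tilde\Delta\times\Lambda^+$. The generic elements form the complement of countably many hyperplanes.

**Lemma 4.4.** *If $X\in\hat{\mathfrak g}$ and $\rho(X)$ is a generic element of $\mathfrak a$, then $\operatorname{ad}X$ is diagonalizable on $\hat{\mathfrak g}$.*

*Proof.* Write $X=\theta+x$, where $x\in\hat{\mathfrak g}_c$ maps to $a=h+a_\theta$. On $\hat C$ we have $\operatorname{ad}X=\operatorname{ad}\theta$. So $\operatorname{ad}X$ is diagonalizable on $\hat C$ and on $\hat{\mathcal L}$, and is locally finite on $\hat{\mathfrak g}_c$. Its nilpotent part is a derivation of the perfect algebra $\hat{\mathfrak g}_c$ with central values, so it is zero.

It remains to find an eigenvector in $Y+\hat{\mathfrak g}_c$ for each $Y\in\hat D^\mu$. Write $\rho(Y)=u\partial_\eta$, where $u$ is a unit of the centroid of degree $\mu$ and $\eta(\mu)=0$. Choose $y\in\hat{\mathfrak g}_c$ mapping to $ua_\eta$. Then $\rho(Y+y)=u\tilde\partial_\eta$, which has eigenvalue $\theta(\mu)$ under bracketing with $\rho(X)$. Hence
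$$p=[X,Y+y]-\theta(\mu)(Y+y)=\big([\theta,y]-\theta(\mu)y\big)+[x,Y]+[x,y]$$
lies in $\hat C$.

Take $Y'\in\hat D^{-\mu}$, with $\rho(Y')=u^{-1}\partial_\xi$ and $\xi(\mu)=0$. We pair $Y'$ with the three terms on the right. The first gives zero by invariance. The second gives $(x,[Y,Y'])$, which is zero because $\rho[Y,Y']=0$ and so $[Y,Y']\in\hat C$. By Lemma 4.3, the third gives
$$([Y',x],y)=(u^{-1}\partial_\xi a,ua_\eta)=(\partial_\xi a,a_\eta)=0 .$$

Thus $p$ has no component in $\hat C^\mu$. By genericity, $\operatorname{ad}X-\theta(\mu)$ is invertible on the other components of $\hat C$. Subtracting an element of $\hat C$ from $Y+y$ therefore gives an eigenvector. ∎

**Lemma 4.5.** *The algebra $\tilde{\mathfrak g}$ has a subalgebra $\tilde{\mathfrak h}$ satisfying EA2, which $\rho$ maps onto $\mathfrak a$ with kernel $\hat C^0=C^0\oplus\mathbb Cc$.*

*Proof.* By Proposition 4.2(ii), $\mathfrak a\subset\rho(\hat{\mathfrak g})$. The elements of $\mathfrak a$ preserve the summands of (2.4), so they commute with $\sigma$. Averaging over $\sigma$ shows that $\mathfrak n=\tilde{\mathfrak g}\cap\rho^{-1}(\mathfrak a)$ maps onto $\mathfrak a$.

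Choose $X\in\mathfrak n$ with $\rho(X)$ generic, and let $\tilde{\mathfrak h}$ be its centralizer in $\tilde{\mathfrak g}$. The kernel of $\operatorname{ad}X$ on $\tilde C$ is $\hat C^0$, which lies in $\tilde C$ by B1. Its kernel on $\tilde{\mathcal L}$ is $\tilde{\mathfrak t}$, and its kernel on $\tilde{\mathfrak g}/K$ lies in $\hat D^0$. So $\dim\tilde{\mathfrak h}\le\dim\hat C^0+\dim\mathfrak a$.

On the other hand, $\operatorname{ad}X$ is diagonalizable on $\mathfrak n$ and acts trivially on $\mathfrak n/\tilde C=\mathfrak a$. So $\tilde{\mathfrak h}\cap\mathfrak n$ maps onto $\mathfrak a$ with kernel $\hat C^0$. Comparing dimensions gives $\tilde{\mathfrak h}\subset\mathfrak n$.

Since $\hat C^0$ is central, $\tilde{\mathfrak h}$ is nilpotent. It is spanned by elements with generic image, and these are ad-diagonalizable by Lemma 4.4. Hence $\tilde{\mathfrak h}$ is abelian and ad-diagonalizable. It is self-centralizing because it contains $X$. ∎

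**Lemma 4.6.** *With $\tilde{\mathfrak h}$ and the standard form, $\tilde{\mathfrak g}$ is a tame EALA of nullity $\nu+1$.*

*Proof.* The roots are the weights of $\mathfrak a$ on $\tilde C$, $\tilde{\mathcal L}$ and $\tilde{\mathfrak g}/K$. They are pairs $(\alpha,\lambda)\in\tilde\Delta\times\Lambda^+$, and every $\alpha\in\tilde\Delta$ occurs. The group $\hat\Lambda$ is discrete in $(\hat D^0)^*$ and has finite index in $\Lambda^+$, so EA4 holds.

The orthogonal complement of $\hat C^0$ in $\tilde{\mathfrak h}$ is $\tilde{\mathfrak h}\cap K$, and $(\tilde{\mathfrak h}\cap K)/\hat C^0=\tilde{\mathfrak t}$. So the form is nondegenerate on $\tilde{\mathfrak t}$, and the roots $(\alpha,\lambda)$ and $(\beta,\mu)$ have inner product $(\alpha,\beta)$. If $\alpha^\vee=[e,f]$ as in F1, then $(\alpha^\vee,h)=(e,f)\alpha(h)$ for $h\in\tilde{\mathfrak t}$. Hence $(e,f)\ne0$ and $(\alpha,\beta)=\beta(\alpha^\vee)/(e,f)$.

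It follows that the nonisotropic roots are those with $\alpha\ne0$. Axiom EA3 holds because $\tilde\Delta$ is finite, and EA5a holds because it is irreducible.

The nonisotropic root spaces generate a subalgebra $K'\subset K$ with $K'+\tilde C=K$. By Lemma 2.5, $K=[K,K]\subset K'$, and $K$ contains its centralizer. By [ABP1, Lemma 3.62], tameness and the other axioms imply EA5b.

Finally, by F1 the radical of the real span of the roots is the real span of $\Lambda^+$. It has dimension $\nu+1$. ∎

We can now state the main theorem.

**Theorem 4.7.** *Let $\mathfrak g$ be a tame EALA of nullity $\nu$, and let $\sigma$ be any automorphism of $\mathfrak g$ of finite order. The following are equivalent.*

(a) *$\operatorname{Aff}(\mathfrak g,\sigma)$ is an EALA for some Cartan subalgebra and some form.*

(b) *$\sigma$ is the identity on the centre of $\mathfrak g$ and has an ad-nilpotent eigenvector in $\mathfrak g_c/Z(\mathfrak g_c)$.*

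(c) *$\sigma$ preserves the form of $\mathfrak g$, and $\operatorname{Aff}(\mathfrak g,\sigma)$, with its standard form and a suitable Cartan subalgebra, is a tame EALA of nullity $\nu+1$.*

*In that case the core is $\mathrm L(\mathfrak g_c,\sigma)\oplus\mathbb Cc$.*

*Proof.* Proposition 2.6 shows that (a) implies (b) and identifies the core. Lemmas 2.3 and 4.6 show that (b) implies (c). Clearly (c) implies (a). ∎

In the setting of [ABP1], the criterion can be read from the roots, for every $m$ and without A3 or A4.

**Corollary 4.8.** *Suppose that $\sigma$ has finite order, that $\sigma\mathfrak h=\mathfrak h$, and that $\pi(\alpha)$ is nonisotropic for some root $\alpha$. Then $\operatorname{Aff}(\mathfrak g,\sigma)$ admits an EALA structure if and only if $\sigma$ fixes every isotropic root.*

*Proof.* For $\beta$ in the span of the roots, let $t_\beta\in\mathfrak h$ represent $\beta$. Then $t_\beta\in\mathfrak g_c$, so Lemma 2.2(i) gives $\sigma t_\beta=t_{\sigma\beta}$. The elements $t_\delta$ with $\delta$ an isotropic root span $C^0$. So B1 says precisely that $\sigma$ fixes the isotropic roots.

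The image of $t_{\pi(\alpha)}$ in $\mathfrak t$ is nonzero and fixed by $\sigma$. It has finitely many eigenvalues on $\mathcal L$. An eigenspace for a nonzero eigenvalue is therefore $\sigma$-stable and consists of ad-nilpotent elements. So B2 holds. ∎

**Remark 4.9.** In particular, whenever [ABP1, Theorem 3.63] produces an EALA, $\sigma$ fixes all isotropic roots. The bound $\tilde\nu\le\nu+1$ on the nullity in [ABP1, Remark 3.66] is thus always an equality.

## §5 Examples

We first check that neither condition in Theorem 4.7(b) can be dropped.

**Example 5.1.** Let $\mathfrak g$ be an untwisted affine algebra with loop variable $z$. Let $\sigma$ invert $z$ and negate the central element and the degree derivation. Then B2 holds and B1 fails.

For a transitive rotation of the diagram $A_\ell^{(1)}$, B1 holds. But $\tilde{\mathcal L}$ is $\mathfrak{sl}_1$ of a quantum torus and is anisotropic [ABP2], so B2 fails. In neither case does the affinization admit an EALA structure.

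The last example shows that Theorem 4.7 does not reduce to [ABP1, Theorem 3.63] by a change of Cartan subalgebra in $\mathfrak g$. The idea of using non-free modules to obstruct conjugacy comes from [CGP], and the module below is of a standard kind (compare [MR, Chapter 11]).

**Example 5.2.** Let $Q$ be generated by $x^{\pm1},y^{\pm1}$ with $yx=qxy$, where $q$ is not a root of unity. Let $\mathfrak g$ be a tame EALA with $\mathcal L=\mathfrak{sl}_2(Q)$, as in [ABP1, Example 4.4]. Since
$$(1+y)(1+x)-(1+x)(1+qy)=(1-q)y,$$
the row $(1+x,1+y)$ defines a surjection $Q^2\to Q$. Its kernel $P$ is isomorphic to the annihilator $I$ of the class of $1+y$ in $Q/(1+x)Q$.

The module $P$ is not free. Indeed, $I\cap\mathbb C[x^{\pm1}]$ is generated by $(1+x)(q+x)$. If $I$ were principal, comparing degrees in $y$ would give $I=(1+x)(q+x)Q$. Then $Q/I$ would have rank $2$ over $\mathbb C[y^{\pm1}]$, although it embeds in $Q/(1+x)Q$, which has rank $1$.

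Let $e\in M_2(Q)$ be a projection onto $P$, and lift its $\mathcal L$-component to $X\in\mathfrak g_c$. The operator $\operatorname{ad}X$ has eigenvalues $0,\pm1$ on $\mathcal L$ and vanishes on $C$ and on $\mathfrak g/\mathfrak g_c$. So its generalized eigenspaces give a $\mathbb Z$-grading of $\mathfrak g$. Take $m=3$, and let $\sigma$ act by $\zeta^i$ in degree $i$.

Then $\sigma$ fixes the centre, and the nonzero elements of $eM_2(Q)(1-e)$ are ad-nilpotent eigenvectors. By Theorem 4.7, $\operatorname{Aff}(\mathfrak g,\sigma)$ is a tame EALA of nullity $3$.

Suppose that $\sigma$ stabilizes some Cartan subalgebra of $\mathfrak g$. By F5, it sends $h=g\operatorname{diag}(1,-1)g^{-1}$ to $\pm h$ for some $g\in GL_2(Q)$. Since $\sigma$ has order $3$, it fixes $h$, so $h$ commutes with $e$. The endomorphism rings of $P$ and $\ker e$ are domains, so $h$ acts on each of these modules by a sign. Hence $P$ is an eigenspace of $h$ and is free, a contradiction. Thus A2 fails for every Cartan subalgebra of $\mathfrak g$.
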